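\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm,a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{corollary}[Thm]{Corollary}
\newtheorem{Alemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cM{\mathcal M}
\def\cL{\mathcal L}
\def\cB{\mathcal B}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\fm{\mathfrak m}
\def\bk{\mathbf k}
\def\bn{\mathbf n}
\def\ve{\varepsilon}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[The LMO invariant and the unified invariant]{The LMO invariant and the unified quantum SO(3) invariant\\ of rational homology 3--spheres}
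\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a rational homology 3--sphere with $|H_1(M,\Z)|=b$. We prove that if the odd part of $b$ is square--free, then the Ohtsuki series of $M$ determines all its $SO(3)$ Witten--Reshetikhin--Turaev invariants, including those at roots of unity whose order is not prime to $b$. For every other $b$, not even the Le--Murakami--Ohtsuki (LMO) invariant determines them. This answers a question of Beliakova, B\"uhler and Le.

More precisely, let $\nu$ be the number of primes $p$ with $p\mid r$ and $p^2\mid b$. The Ohtsuki series at a root of unity of odd order $r$ is determined by the LMO invariant if and only if $\nu=0$, and by finite type invariants with arbitrary coefficients if and only if $\nu\le1$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
The $SO(3)$ Witten--Reshetikhin--Turaev (WRT) invariant assigns a number $\tau_M(\xi)$ to a closed oriented 3--manifold $M$ and a root of unity $\xi\ne1$ of odd order \cite{KM}. Rational homology 3--spheres also have perturbative invariants: the Ohtsuki series \cite{Oh1}, and the LMO invariant \cite{LMO}, from which that series can be computed \cite{Oh2}. A basic problem is to decide how much of $\tau_M$ is visible in perturbation theory.

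For integral homology spheres all of it is. Habiro \cite{Ha2} showed that the numbers $\tau_M(\xi)$ are the values of one element of a cyclotomic completion of $\Z[q]$, and that the Ohtsuki series determines this element. Habiro and Le \cite{HL} extended this to all simple Lie algebras.

Suppose now that $|H_1(M,\Z)|=b$. Confirming a conjecture of Lawrence, Rozansky \cite{Ro} proved that the Ohtsuki series converges $p$--adically to $\pm\tau_M(\xi)$ when $\xi$ has prime order $p\nmid b$. Le \cite{Le} proved that it determines $\tau_M(\xi)$ whenever the order of $\xi$ is prime to $b$.

The remaining roots of unity were treated by Beliakova, B\"uhler and Le \cite{BBL}. Their unified invariant $I_M$ lies in a cyclotomic completion of $\Z[1/b][q]$. This ring is a direct product, with one factor for each odd divisor of a power of $b$, and the Ohtsuki series is the expansion of the component of $I_M$ in a single factor. They asked whether the LMO invariant determines $I_M$. They also pointed out that the expansion of $I_M$ at a root of order dividing $b$ has no evident relation to the Ohtsuki series, and suggested that it comes from a new kind of LMO invariant \cite[Section 4]{BBL}. The question was raised again, for all simple Lie algebras, in \cite[Section 1.3]{HL}.

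\subsection*{Results}
Let $\cM(b)$ be the set of rational homology 3--spheres with $|H_1(M,\Z)|=b$. We say that one invariant \emph{determines} another on $\cM(b)$ if any two manifolds of $\cM(b)$ that share the first also share the second. Finite type invariants are understood in the sense of Goussarov and Habiro, with values in arbitrary abelian groups.

We write $\tau_M^\xi\in\Q(\xi)[[q-\xi]]$ for the \emph{Ohtsuki series of $M$ at $\xi$}. It is the Taylor expansion of $I_M$ at $\xi$, with the lens space normalization of \cite{BBL} removed; see Proposition \ref{series}. Its constant term is $\tau_M(\xi)$ if $\xi\neq1$, and $\tau^1_M$ is the usual Ohtsuki series.

\begin{Thm}\label{main}
Let $b\ge1$, let $\xi$ be a root of unity of odd order $r$, and let $\nu$ be the number of primes $p$ such that $p\mid r$ and $p^2\mid b$. The following hold on $\cM(b)$.
\begin{itemize}
\item[(a)] If $\nu=0$, then the Ohtsuki series, and hence the LMO invariant, determines $\tau_M^\xi$.
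\item[(b)] If $\nu=1$, then the finite type invariants determine $\tau^\xi_M$, but the LMO invariant does not.
\item[(c)] If $\nu\ge2$, then the finite type invariants and the LMO invariant do not even determine $\tau_M(\xi)$.
\end{itemize}
The negative statements remain true if the group $H_1(M,\Z)$ is given as well.
\end{Thm}

Our examples for (b) already differ in $\tau_M(\xi)$, unless the prime in question is $3$. Some exception is unavoidable, since $\tau_M(\xi)=1$ when $r=3$.

\begin{corollary}\label{cor}
If the odd part of $b$ is square--free, then on $\cM(b)$ the Ohtsuki series determines all $SO(3)$ WRT invariants. Together with the group $H_1(M,\Z)$, which enters the normalization, it determines $I_M$. For every other $b$ there are two manifolds in $\cM(b)$ with isomorphic homology, equal LMO invariants, and different unified invariants.
\end{corollary}

Thus in the square--free case the infinitely many components of $I_M$ can all be recovered from one. The recovery is explicit. At roots of prime power order it extends the Lawrence--Rozansky formula to primes dividing $b$. Put $G_\zeta=\sum_{n \bmod \ord\zeta}\zeta^{n^2}$.

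\begin{Thm}\label{trace}
Let $M\in\cM(b)$, and let $p$ be an odd prime dividing $b$ exactly once. The substitution $q=t^p$ turns $(1-q)\tau^1_M$ into a series $\Psi_M(t)\in\Z_{(p)}[[t-1]]$. For every root of unity $\zeta$ of order $p^e>1$ one has, $p$--adically,
\[
\tau_M(\zeta)=\ve_p(M)\leg{b/p}{p}^{e}\frac{G_{\zeta^p}}{(1-\zeta)\,G_\zeta}\;\sum_{t^p=\zeta}\Psi_M(t).
\]
Here $\ve_p(M)=1$ if the $p$--part of the linking form of $M$ is that of $L(p,1)$, and $\ve_p(M)=-1$ otherwise. This sign is itself determined by $\Psi_M$.
\end{Thm}

The idea is the following. The series $(1-q)\tau_M^1$ is a sum of blocks indexed by $j\in\Z/p$. The $j$th block lies in $q^{-j^2/f}\,\Z_p[[q-1]]$, where $f$ is divisible by $p$ exactly once. Only the block $j=0$ contributes at roots of order divisible by $p$. Now $1,q^{1/p},\dots,q^{(p-1)/p}$ are linearly independent over $\Z_p[[q-1]]$, and $p\mid j^2$ forces $j=0$. So this block can be read off from the sum.

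The Laplace transform method that we use comes from \cite{BBlL,Le,BBL}. Splitting the transform according to residue classes is how Gukov and Manolescu \cite{GM} obtain the homological blocks of \cite{GPPV}. At roots of prime order, the approximation of $\tau_M(\xi)$ by finite type invariants is due to Cochran and Melvin \cite{CM}, in their version of the theory. Bar-Natan and Lawrence \cite{BL} showed that the LMO invariant separates neither lens spaces nor Seifert manifolds, and our examples for (b) rest on their formulas.

For every simple Lie algebra, Proposition \ref{modular} gives a negative answer to the question of \cite{HL}. We do not know whether the positive half of Corollary \ref{cor} has an analogue in higher rank.

\subsection*{Plan of the paper}
Section \ref{defs} collects definitions and quoted results. Section \ref{strategy} reduces Theorem \ref{main} to four technical statements. The series $\tau^\xi_M$ is constructed in Section \ref{laplace} and continued $p$--adically in Section \ref{padic}, which is the core of the paper. Section \ref{finite} approximates it by finite type invariants. The examples are in Sections \ref{exLMO} and \ref{exFT}, and the Appendix proves a lemma on nilpotent groups.

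\section{Quantum and finite type invariants}\label{defs}

\subsection{Notations and conventions}
Roots of unity always have odd order, and $r$ denotes the order of $\xi$. If $\alpha\in\Q$ has denominator prime to $r$, then $\xi^\alpha$ is a well--defined power of $\xi$. Near $\xi$ we use the coordinate $h$ given by
\[
q=\xi e^h,\qquad q^\alpha:=\xi^\alpha e^{\alpha h},
\]
so that $\Q(\xi)[[q-\xi]]=\Q(\xi)[[h]]$. For each odd prime $p$ we fix an embedding $\overline\Q\subset\overline\Q_p$, and write $\mu_{p^\infty}$ for the group of roots of unity of $p$--power order.

The lens space $L(d,a)$, $d>0$, is the result of $d/a$ surgery on the unknot, and $\langle a/d\rangle$ is its linking form. If $p$ is odd and the $p$--part of the linking form of $M$ is $\langle g/p^l\rangle$ with $l\ge1$, we put $\ve_p(M)=\leg gp$.

\subsection{Gauss sums}
For integers $f\ne0$ and $a$ put
\[
G_\xi(f,a)=\sum_{n\in\Z/r}\xi^{fn^2/4+an},\qquad G_\xi(f)=G_\xi(f,0),\qquad w_{f,\xi}(a)=\frac{G_\xi(f,a)}{G_\xi(f)}.
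\]
Let $c=(f,r)$. Then $G_\xi(f)\overline{G_\xi(f)}=cr$, and $G_\xi(1)=G_\xi$. We use three standard facts.
\begin{itemize}
\item[(G1)] If $\eta$ and $\zeta$ have coprime orders, then $G_{\eta\zeta}(f,a)=G_\eta(f,a)G_\zeta(f,a)$.
\item[(G2)] $w_{f,\xi}(a)=0$ if $c\nmid a$, and $w_{f,\xi}(a+fx)=\xi^{-fx^2-2ax}w_{f,\xi}(a)$ for $x\in\Z/r$. In particular $w_{f,\xi}(a)$ is zero or a power of $\xi$.
\item[(G3)] If $(g,r)=1$, then $G_\xi(fg)=\leg{g}{r/c}G_\xi(f)$.
\end{itemize}

\subsection{The WRT invariant and Habiro's expansion}
Let $J_L(\bn)$, $\bn=(n_1,\dots,n_m)$, be the colored Jones polynomial of a framed link $L\subset S^3$. The unknot has the value $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$, and a positive twist contributes $q^{(n^2-1)/4}$. For $\xi\ne1$ let $F_L(\xi)$ be the sum of $J_L(\bn)\prod_i[n_i]$, evaluated at $q=\xi$, over all odd $0<n_i<2r$. If $M$ is obtained by surgery on $L$, then
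\[
\tau_M(\xi)=\frac{F_L(\xi)}{F_{U^{+1}}(\xi)^{\sigma_+}F_{U^{-1}}(\xi)^{\sigma_-}} .
\]
Here $U^{\pm1}$ is the $\pm1$--framed unknot, and $\sigma_\pm$ count the positive and negative eigenvalues of the linking matrix. This invariant is multiplicative under connected sum.

For $k\ge0$ put
\[
D_k=\prod_{i=k+1}^{2k+1}(1-q^i),\qquad S_k(z)=\prod_{i=0}^k(z+z^{-1}-q^i-q^{-i}),\qquad A(n,k)=\frac{S_k(q^n)}{(1-q)D_k}.
\]
Each $A(n,k)$ is a Laurent polynomial in $q$, and
\begin{equation}\label{factors}
\prod_{i=-k}^k(1-zq^i)\ \text{ divides }\ S_k(z),\qquad\quad \frac{D_{k+1}}{D_k}=(1+q^{k+1})(1-q^{2k+3}).
\end{equation}
A link is \emph{algebraically split} if its linking matrix is diagonal. For $\bk=(k_1,\dots,k_m)$ we write $|\bk|=\max k_i$.

\begin{Thm}[Habiro {\cite[Theorem 8.2]{Ha2}}, in the form of {\cite[Theorem 3]{BBL}}]\label{habiro}
Let $L$ be algebraically split, and let $L^0$ be the same link with zero framings. There are $C_L(\bk)\in \frac{D_{|\bk|}}{1-q}\,\Z[q^{\pm1}]$ such that
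\[
J_{L^0}(\bn)\prod_i[n_i]=\sum_{\bk\ge0}C_L(\bk)\prod_iA(n_i,k_i).
\]
\end{Thm}

\subsection{Lens spaces}
Let $s(a,d)\in\frac1{6d}\Z$ be the Dedekind sum. If $(d,r)=1$ and $\xi\neq1$, then $\tau_{L(d,a)}(\xi)$ is the constant term of
\begin{equation}\label{lens1}
Z^\xi_{L(d,a)}:=\leg dr q^{-3s(a,d)}\,\frac{q^{1/2d}-q^{-1/2d}}{q^{1/2}-q^{-1/2}}\in\Q(\xi)[[h]],
\end{equation}
see \cite{LiLi,Le}. This series is also defined for $\xi=1$, and it is always invertible.

Now let $c=(d,r)$ be arbitrary and $\xi\ne1$. Let $\tau_{d,a}(n)$ be the WRT invariant of $L(d,a)$ containing a meridian of the surgery curve with odd color $n$. It changes sign under $n\mapsto 2r-n$. By \cite[Section 6.1]{BBL} there is $\kappa>0$, depending only on $d$ and $\xi$, such that
\begin{equation}\label{lens2}
|\tau_{d,a}(n)|=\begin{cases}\kappa\,|1-\xi^{n/d}|&\text{if } c=1,\\ \kappa&\text{if $c>1$ and } an\equiv\pm1 \pmod c,\\ 0&\text{otherwise.}\end{cases}
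\end{equation}
In particular $\tau_{L(d,a)}(\xi)\ne0$ if and only if $a\equiv\pm1\pmod c$.

\subsection{The LMO invariant}\label{lmo}
We use the normalization that is multiplicative under connected sum. Together with $b$, it determines the Ohtsuki series \cite{Oh2}. We need two consequences of the formulas in \cite[Section 5]{BL}.
\begin{itemize}
\item[(L1)] The LMO invariant of $L(d,a)$ is a factor depending only on $d$, times the exponential of $s(a,d)$ times a fixed multiple of the theta graph. Hence the LMO invariant of
\[
V(d,a):=L(d,a)\,\#\,L(d,-a)
\]
does not depend on $a$.
\item[(L2)] Consider the Seifert manifold obtained by surgery on a $0$--framed unknot and on meridians of it with coefficients $d_i/a_i$, where $\sum a_i/d_i\ne0$. Its LMO invariant depends only on the $d_i$, on $\sum a_i/d_i$, and on $\sum s(a_i,d_i)$.
\end{itemize}

\subsection{Finite type invariants}
We refer to \cite{Ha1,GGP} for surgery along $Y$--graphs and claspers. An invariant $v$ with values in an abelian group is of \emph{finite type}, of degree less than $N$, if
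\[
\sum_{\cX\subset\cY}(-1)^{|\cX|}v(M_\cX)=0
\]
for every family $\cY$ of $N$ disjoint $Y$--graphs in any $M$. Surgery on a $Y$--graph preserves the homology and the linking form \cite{Ma}, so these are determined by invariants of degree zero. The relation generated by surgeries on tree claspers with $k$ nodes is called \emph{$Y_k$--equivalence}. Invariants of degree less than $k$ do not separate $Y_k$--equivalent manifolds.

\section{Strategy of the proof of the main theorem}\label{strategy}
We state four results, proved in later sections, and deduce Theorem \ref{main} from them.

\subsection{Ohtsuki series at roots of unity}

\begin{proposition}\label{series}
For $M\in\cM(b)$ and any $\xi$ there is a unique $\tau_M^\xi\in\Q(\xi)[[q-\xi]]$ with the following property. For all but finitely many primes $\ell$, its coefficients lie in $\Z_\ell[\xi]$, and its $\ell$--adic value at $q=\xi\zeta$ is $\leg b{\ord\zeta}\tau_M(\xi\zeta)$ for every $\zeta\in\mu_{\ell^\infty}\setminus\{1\}$. Moreover:
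\begin{itemize}
\item[(a)] $\tau^\xi_M$ is multiplicative under connected sum. For $\xi\ne1$ its constant term is $\tau_M(\xi)$.
\item[(b)] $\tau_M^1$ is the Ohtsuki series, and its constant term is $1/b$.
\item[(c)] If $H_1(M,\Z)=\bigoplus\Z/b_i$ with prime powers $b_i$, then the Taylor expansion of $I_M$ at $\xi$ is $\tau^\xi_M/\prod_i\tau^\xi_{L(b_i,1)}$.
\end{itemize}
\end{proposition}

\subsection{Passing from one root to another}
The next theorem is our main technical result.

\begin{Thm}\label{step}
Let $p$ be an odd prime, let $\eta$ have order prime to $p$, and let $\zeta\in\mu_{p^\infty}$. The following hold on $\cM(b)$.
\begin{itemize}
\item[(a)] If $p\nmid b$, then $\tau^\eta_M$ and $\tau_M^{\eta\zeta}$ determine each other.
\item[(b)] If $p$ divides $b$ exactly once, then $\tau_M^\eta$ and $\ve_p(M)$ determine $\tau_M^{\eta\zeta}$.
\item[(c)] Among manifolds for which the $p$--part of $H_1(M,\Z)$ is cyclic and nontrivial, $\tau^1_M$ determines $\ve_p(M)$.
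\end{itemize}
\end{Thm}

For one prime, finite type invariants can be used instead, with no assumption on $b$.

\begin{Thm}\label{ft}
For every odd prime $p$ and $\zeta\in\mu_{p^\infty}$, the finite type invariants determine $\tau_M^\zeta$.
\end{Thm}

\subsection{Examples}

\begin{Thm}\label{examples}$\text{ }$
\begin{itemize}
\item[(a)] For every odd prime $p$ there are $M,M'\in\cM(p^2)$ with isomorphic homology and equal LMO invariants such that $\tau^\xi_M\ne\tau^\xi_{M'}$ whenever $p\mid r$. If $p\ge5$, the constant terms differ.
\item[(b)] Let $n=p_1p_2$ be a product of two distinct odd primes, and let $a\equiv1\pmod{p_1}$, $a\equiv-1\pmod{p_2}$. Then $V(n,1)$ and $V(n,a)$ are $Y_k$--equivalent for all $k$, and $\tau_{V(n,1)}(\xi)\ne0=\tau_{V(n,a)}(\xi)$ whenever $n\mid r$.
\end{itemize}
\end{Thm}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
Write $\xi=\zeta_1\cdots\zeta_k$, where the orders of the $\zeta_i$ are powers of distinct primes $p_i$.

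Suppose $\nu=0$. By Theorem \ref{step}(c), $\tau_M^1$ determines $\ve_{p_i}(M)$ for each $p_i$ dividing $b$. By parts (a) and (b) it then determines $\tau_M^{\zeta_1},\tau_M^{\zeta_1\zeta_2},\dots,\tau_M^\xi$ in turn.

Suppose $\nu=1$, say $p_1^2\mid b$. The finite type invariants determine the linking form and, by Theorem \ref{ft}, the series $\tau_M^{\zeta_1}$. Applying Theorem \ref{step} to $p_2,\dots,p_k$ gives $\tau^\xi_M$.

For the negative statements, take the connected sum of the manifolds of Theorem \ref{examples} with $L(b/p^2,1)$ or $L(b/n^2,1)$, respectively. The WRT invariant of this summand is nonzero by \eqref{lens2}, so the differences persist. The pair in Theorem \ref{examples}(b) has equal LMO invariants by (L1). This proves Theorem \ref{main}.

The odd part of $b$ is square--free exactly when $\nu=0$ for all odd $r$. Since $I_M$ is determined by its Taylor expansions \cite[Section 3]{BBL}, Corollary \ref{cor} follows from Proposition \ref{series}(c).
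\qed

\section{Laplace transform at a root of unity}\label{laplace}

\subsection{Definition}
For an integer $f\ne0$ define a $\Z[q^{\pm1}]$--linear map
\[
\cL_{f,\xi}:\Z[q^{\pm1},z^{\pm1}]\to\Q(\xi)[[h]],\qquad z^a\mapsto w_{f,\xi}(a)\,e^{-ha^2/f}.
\]
It is a local form of the transform used in \cite{BBL}. The following local divisibility statement takes the place of Andrews' identity.

\begin{lemma}\label{div}
$\cL_{f,\xi}(S_k)$ is divisible by $D_k$ in $\Q(\xi)[[h]]$.
\end{lemma}

\begin{proof}
For every Laurent polynomial $P(z)$ we have
\begin{equation}\label{heat}
\cL_{f,\xi}(P)=\frac1{G_\xi(f)}\sum_{n\in\Z/r}\xi^{fn^2/4}\,\Big[e^{-h\partial_y^2/f}P(\xi^ne^y)\Big]_{y=0},
\end{equation}
as one checks on $P=z^a$. Put $v=\lfloor(2k+1)/r\rfloor$. After the substitution $z=\xi^ne^y$, at least $v$ of the factors $1-zq^i$ in \eqref{factors} lie in the ideal $(y,h)$. The bracket in \eqref{heat} sends $y^ih^j$ to a multiple of $h^{j+i/2}$ if $i$ is even, and to $0$ if $i$ is odd. So $\cL_{f,\xi}(S_k)$ has order at least $\lceil v/2\rceil$ in $h$. The order of $D_k$ is $v-\lfloor k/r\rfloor=v-\lfloor v/2\rfloor=\lceil v/2\rceil$.
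\end{proof}

With $\sn(f)$ the sign of $f$, we may therefore define
\begin{equation}\label{R}
R^\xi_{f,k}=\sn(f)\,q^{(3\sn(f)-f-2)/4}\;\frac{\cL_{f,\xi}(S_k)}{2D_k}\in\Q(\xi)[[h]].
\end{equation}

\subsection{Diagonalization}
A \emph{presentation} of $M\in\cM(b)$ is a pair $(L,W)$, where $W$ is a connected sum of lens spaces and $L$ is an algebraically split surgery link for $M\#W$ whose framings $f_1,\dots,f_m$ are positive or equal to $-1$. Put $d_W=|H_1(W,\Z)|$, so that $\prod|f_i|=b\,d_W$.

\begin{lemma}\label{diag}
For every odd $r$, the manifold $M$ has a presentation with $(d_W,r)=1$. One can choose $W$ and the framings other than $\pm1$ to depend only on $r$ and on the linking form of $M$.
\end{lemma}

\begin{proof}
After adding forms $\langle1/2^k\rangle$, the linking form becomes an orthogonal sum of cyclic forms \cite{Wa,KK}. For each summand $\langle a/d\rangle$ choose $d'>0$ prime to $r$ with $d'\equiv a\pmod d$, and add the form $\langle d/d'\rangle$. Then
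\[
\langle a/d\rangle\oplus\langle d/d'\rangle\cong\langle1/dd'\rangle .
\]
Let $W$ realize all the added forms. The linking form of $M\#W$ is now presented by a positive diagonal matrix. Two nonsingular symmetric integer matrices that present the same form become congruent after adding diagonal entries $\pm1$ \cite{Du}. Both operations are realized by Kirby moves; compare the proof of \cite[Proposition 3.2]{Le}.
\end{proof}

\subsection{The series of a presentation}
Let $(L,W)$ be a presentation, and let the order of $\xi$ be prime to $d_W$. Let $Z_W^\xi$ be the product of the series \eqref{lens1} over the summands of $W$. Put
\begin{equation}\label{Z}
Z^\xi=\frac{\Gamma_L(\xi)}{Z^\xi_W}\sum_{\bk\ge0}C_L(\bk)\prod_{i=1}^mR^\xi_{f_i,k_i},\qquad\text{where}\quad\Gamma_L(\xi)=\prod_{i=1}^m\frac{G_\xi(f_i)}{G_\xi(\sn f_i)}.
\end{equation}
The sum converges in $\Q(\xi)[[h]]$, because the order of $C_L(\bk)$ in $h$ tends to infinity with $|\bk|$.

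\begin{lemma}\label{const}
The constant term of $Z^\xi$ is $\tau_M(\xi)$ if $\xi\ne1$, and $1/b$ if $\xi=1$.
\end{lemma}

\begin{proof}
Let $\xi\ne1$. The odd numbers between $0$ and $2r$ represent each class modulo $r$ once. Hence the sum of $q^{f(n^2-1)/4}P(q^n)$ over these $n$, at $q=\xi$, is the constant term of $\xi^{-f/4}G_\xi(f)\cL_{f,\xi}(P)$. Since $[n]^2=qS_0(q^n)/(1-q)^2$, this gives
\[
F_{U^{\pm1}}(\xi)=\pm\,2\,\xi^{(2\mp3)/4}\,G_\xi(\pm1)/(1-\xi).
\]
Insert Theorem \ref{habiro} into $F_L(\xi)$. The value of $C_L(\bk)$ at $\xi$ vanishes unless $2|\bk|+1<r$, and in that case no $D_{k_i}$ vanishes at $\xi$. The sum over $n_i$, divided by $F_{U^{\sn f_i}}(\xi)$, is then $G_\xi(f_i)/G_\xi(\sn f_i)$ times the constant term of $R^\xi_{f_i,k_i}$. So the constant term of $Z^\xi$ is $\tau_{M\#W}(\xi)/\tau_W(\xi)=\tau_M(\xi)$.

For $\xi=1$ only $\bk=0$ contributes. The constant terms of $C_L(0)$, $R^1_{f,0}$ and $Z^1_W$ are $1$, $1/|f|$ and $1/d_W$.
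\end{proof}

\section{The $p$--adic continuation}\label{padic}
Fix an odd prime $p$ and a root of unity $\eta$ of order $r'$ prime to $p$. In this section $\zeta$ runs through $\mu_{p^\infty}$.

\subsection{The ring $\Lambda$}
Let $\cO=\Z_p[\eta]$ and $\Lambda=\cO[[u-1]]$, with maximal ideal $\fm=(p,u-1)$. For $\alpha\in\Z_{(p)}$ the binomial series $u^\alpha$ is a unit of $\Lambda$. We put $q=\eta u$, and $q^\alpha=\eta^\alpha u^\alpha$ if the denominator of $\alpha$ is prime to $pr'$. Expansion at $u=\zeta$ defines a ring homomorphism
\[
E_\zeta:\Lambda\to\overline\Q_p[[h]],\qquad u\mapsto\zeta e^h .
\]
It sends $u^\alpha$ to $\zeta^\alpha e^{\alpha h}$, and hence $q^\alpha$ to the series denoted $q^\alpha$ at the root $\eta\zeta$. Each coefficient of $E_\zeta(x)$ depends continuously on $x$ in the $\fm$--adic topology. By the Weierstrass preparation theorem, a nonzero element of $\Lambda$ has finitely many zeros in the disc $|u-1|<1$, counted with multiplicity. In particular $E_\zeta$ is injective.

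\subsection{Splitting of the Laplace transform}
Let $f=p^lg$ with $p\nmid g$ and $l\ge0$. For $0\le j<p^l$ define a $\Lambda$--linear map $\cB_{f,j}:\Lambda[z^{\pm1}]\to\Lambda$ by
\[
\cB_{f,j}(z^a)=\begin{cases}w_{f,\eta}(a)\,u^{(j^2-a^2)/f}&\text{if } a\equiv j\pmod{p^l},\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{split}$\text{ }$
\begin{itemize}
\item[(a)] For all $\zeta$ and $P\in\Z[q^{\pm1},z^{\pm1}]$,
\[
\cL_{f,\eta\zeta}(P)=\sum_{j=0}^{p^l-1}w_{f,\zeta}(j)\,e^{-hj^2/f}\,E_\zeta\big(\cB_{f,j}(P)\big).
\]
\item[(b)] $\cB_{f,j}(S_k)\to0$ in $\Lambda$ as $k\to\infty$.
\item[(c)] If $p\nmid f$, there is $R_{f,k}\in\Lambda$ such that $R^{\eta\zeta}_{f,k}=E_\zeta(R_{f,k})$ for all $\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $P=z^a$ and write $a=j+fx$ with $0\le j<p^l$ and $x\in\Z_{(p)}$. Put $\alpha=(j^2-a^2)/f=-fx^2-2jx$. By (G1) and (G2),
\[
w_{f,\eta\zeta}(a)\,e^{-ha^2/f}=w_{f,\zeta}(j)\,e^{-hj^2/f}\cdot w_{f,\eta}(a)\,\zeta^\alpha e^{\alpha h}.
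\]

(b) Fix $N$. The image of $u$ in the finite ring $\Lambda/\fm^N$ has $p$--power order. So $\cB_{f,j}(z^a)$ modulo $\fm^N$ is periodic in $a$, with a period of the form $T=r'p^e$. Therefore $\cB_{f,j}$ maps the ideal $(\fm^N,1-z^T)$ into $\fm^N$. Modulo $\fm$, a product of $T$ consecutive factors $1-zq^i$ equals $(1-z^{r'})^{p^e}=1-z^T$. By \eqref{factors}, $S_k$ lies in $(\fm,1-z^T)^N\subset(\fm^N,1-z^T)$ as soon as $2k+1\ge NT$.

(c) In $\Lambda$, the element $D_k$ is a unit times a distinguished polynomial whose roots lie in $\mu_{p^\infty}$. By (a) and Lemma \ref{div}, $\cB_{f,0}(S_k)$ vanishes at each of these roots to at least the same order as $D_k$. Hence the remainder of its Weierstrass division by $D_k$ is zero. The other factors in \eqref{R} are units of $\Lambda$.
\end{proof}

\subsection{Splitting of the series}

\begin{proposition}\label{blocks}
Let $(L,W)$ be a presentation of $M\in\cM(b)$ with $(d_W,pr')=1$.
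\begin{itemize}
\item[(a)] If $p\nmid b$, there is $B\in\Lambda$ such that $Z^{\eta\zeta}=\leg b{\ord\zeta}E_\zeta(B)$ for all $\zeta$.
\item[(b)] Suppose the $p$--part of $H_1(M,\Z)$ is cyclic of order $p^l>1$. Then exactly one framing $f=p^lg$ is divisible by $p$, and $\leg gp=\ve_p(M)$. There are $B_0,\dots,B_{p^l-1}\in\Lambda$ such that for all $\zeta$
\begin{equation}\label{blockformula}
(1-q)\,Z^{\eta\zeta}=\Gamma(\zeta)\sum_{j=0}^{p^l-1}w_{f,\zeta}(j)\,e^{-hj^2/f}\,E_\zeta(B_j),
\end{equation}
where, for $\zeta$ of order $p^e$,
\[
\Gamma(\zeta)=\ve_p(M)^{\min(e,l)}\leg{b/p^l}{p}^e\,\frac{G_\zeta(p^l)}{G_\zeta(1)} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
If $(d,pr')=1$, then $(1-q^{1/d})/(1-q)$ is a unit of $\Lambda$. Indeed, its numerator and denominator are units if $\eta\ne1$, and both are units times $u-1$ if $\eta=1$. So by \eqref{lens1} there is a unit $Z_W\in\Lambda$ with $Z_W^{\eta\zeta}=\leg{d_W}{\ord\zeta}E_\zeta(Z_W)$. By (G1) we have $\Gamma_L(\eta\zeta)=\Gamma_L(\eta)\Gamma_L(\zeta)$. Moreover $\Gamma_L(\eta)\in\cO^\times$, since each $G_\eta(f)$ divides a power of $r'$.

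(a) All framings are prime to $p$, and (G3) gives $\Gamma_L(\zeta)=\leg{b\,d_W}{\ord\zeta}$. By \eqref{factors}, $D_{k+1}/D_k$ lies in $\fm$ for infinitely many $k$, so $C_L(\bk)\to0$ in $\Lambda$. By Lemma \ref{split}(c) we can take
\[
B=\frac{\Gamma_L(\eta)}{Z_W}\sum_\bk C_L(\bk)\prod_iR_{f_i,k_i}.
\]

(b) The linking form of $M\#W$ is $\bigoplus\langle1/|f_i|\rangle$, and the $p$--part of $\langle1/p^lg\rangle$ is $\langle g/p^l\rangle$. This gives the first claim. Say $f=f_1$, and put
\[
B_j=\frac{\Gamma_L(\eta)\,q^{(1-f)/4}}{2Z_W}\sum_\bk\frac{(1-q)\,C_L(\bk)}{D_{k_1}}\;\cB_{f,j}(S_{k_1})\prod_{i\ge2}R_{f_i,k_i}.
\]
By Theorem \ref{habiro}, the fraction under the sum is a multiple of the polynomial $D_{|\bk|}/D_{k_1}$, so every term lies in $\Lambda$. This is the step that requires a single framing to be divisible by $p$.

Given $N$, all terms with $k_1$ large lie in $\fm^N$ by Lemma \ref{split}(b). For each of the finitely many other values of $k_1$ we have $D_{|\bk|}/D_{k_1}\to0$. Thus the sum converges. Lemma \ref{split}(a),(c) and the continuity of $E_\zeta$ now turn \eqref{Z} into \eqref{blockformula}, with $\Gamma(\zeta)=\Gamma_L(\zeta)\leg{d_W}{p}^e$.

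Finally $g\prod_{i\ge2}|f_i|=d_W\,b/p^l$, so (G3) gives
\[
\Gamma(\zeta)=\leg gp^{\max(e-l,0)}\frac{G_\zeta(p^l)}{G_\zeta(1)}\leg{g\,b/p^l}{p}^e,
\]
which is the stated value.
\end{proof}

\subsection{Proof of Proposition \ref{series}}
Choose a presentation with $(d_W,r)=1$. For an odd prime $\ell\nmid rb\,d_W$, apply Proposition \ref{blocks}(a) with $p=\ell$ and $\eta=\xi$. It shows that $Z^\xi$ has coefficients in $\Z_\ell[\xi]$ as a series in $q-\xi=\xi(u-1)$. By Lemma \ref{const}, its value at $q=\xi\zeta$ is $\leg b{\ord\zeta}\tau_M(\xi\zeta)$ for $\zeta\ne1$. Two series with this property agree at infinitely many points of an $\ell$--adic disc, so they coincide. Hence
\[
\tau^\xi_M=Z^\xi\quad\text{for every presentation with }(d_W,r)=1.
\]

Part (a) follows from uniqueness and Lemma \ref{const}. For $\xi=1$ the defining property is the $\ell$--adic convergence of the Ohtsuki series proved in \cite{Ro,Le}, which gives (b).

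The invariant $I_M$ lies in the completion of $\Z[1/b][q]$ along the products $(1-q)(1-q^3)\cdots(1-q^{2k-1})$, and its values are $\tau_M/\prod_i\tau_{L(b_i,1)}$ \cite[Theorem 1]{BBL}. These products tend to zero in $\Z_\ell[\xi][[q-\xi]]$. So for $\ell$ as above, the Taylor expansion of $I_M$ at $\xi$ converges at $\xi\zeta$ to the value of $I_M$ there. Since $\prod b_i=b$, the two series in (c) have the same values at all these points, and are therefore equal.
\qed

\subsection{Proof of Theorem \ref{step}}\label{proofstep}
Part (a) follows from Proposition \ref{blocks}(a), because $E_1$ and $E_\zeta$ are injective.

Now let the $p$--part of $H_1(M,\Z)$ be cyclic of order $p^l>1$, and put $t=e^{h/p^l}$. Identify $\Lambda$ with its image under $E_1$, so that $u=t^{p^l}$. Then $\Lambda\subset\cO[[t-1]]\subset\overline\Q_p[[h]]$, and Weierstrass division by $t^{p^l}-u$ gives
\begin{equation}\label{free}
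\cO[[t-1]]\cong\Lambda[t]/(t^{p^l}-u)=\bigoplus_{i=0}^{p^l-1}t^i\Lambda .
\end{equation}
For $\zeta=1$, formula \eqref{blockformula} reads
\begin{equation}\label{sum}
(1-q)\,\tau^\eta_M=\sum_{j}t^{-j^2/g}B_j .
\end{equation}
The $j$th term lies in $t^i\Lambda$, where $i\equiv-j^2/g\pmod{p^l}$. Let $F_i\in\Lambda$ be the coordinates of $(1-q)\tau_M^\eta$ in the decomposition \eqref{free}. They depend only on the series $\tau^\eta_M$.

(b) If $l=1$, then $p\mid j^2$ only for $j=0$, so $F_0=B_0$. If $\zeta\ne1$, then $w_{f,\zeta}(j)=0$ for $j\ne0$ by (G2). Thus \eqref{blockformula} becomes
\begin{equation}\label{key}
(1-q)\,\tau_M^{\eta\zeta}=\Gamma(\zeta)\,E_\zeta(F_0).
\end{equation}
The right hand side depends on $M$ only through $b$, $\ve_p(M)$ and $\tau_M^\eta$.

(c) Take $\eta=1$. If $F_i\ne0$ and $p\nmid i$, then \eqref{sum} shows that $\leg{-i}p=\leg gp=\ve_p(M)$. Such an $i$ exists. Otherwise $(1-q)\tau^1_M$ would lie in $\Z_p[[t^p-1]]$, and its coefficient of $h$ would lie in $p^{1-l}\Z_p$. But this coefficient is $-1/b$.
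\qed

\subsection{Proof of Theorem \ref{trace}}
Take $\eta=1$ and $l=1$. By \eqref{sum}, the rational series $\Psi_M=\sum_it^iF_i$ lies in $\Z_p[[t-1]]$. The sum of its values at the solutions of $t^p=\zeta$ is $pF_0(\zeta)$. Now take constant terms in \eqref{key} and use $G_\zeta(p)=pG_{\zeta^p}$. The last assertion is Theorem \ref{step}(c).
\qed

\begin{example*}
For $M=L(p,a)$, formula \eqref{lens1} gives $\Psi_M=q^{\alpha_-}-q^{\alpha_+}$ with $\alpha_\pm=\frac12-3s(a,p)\pm\frac1{2p}$. Since $12p\,s(a,p)\equiv a+a^{-1}\pmod p$, one of the exponents is $p$--integral exactly when $a\equiv\pm1\pmod p$. For all other $a$ the sum in Theorem \ref{trace} vanishes, in agreement with \eqref{lens2}.
\end{example*}

\section{Approximation by finite type invariants}\label{finite}

\subsection{Habiro's coefficients under $Y$--surgery}

\begin{lemma}\label{Ylemma}
Let $(L,W)$ be a presentation of $M$, and let $\cY$ be a family of $N$ disjoint $Y$--graphs in $M$. The manifolds $M_\cX$, $\cX\subset\cY$, have presentations $(L_\cX,W)$ with a common list of framings, obtained from that of $L$ by adding entries $\pm1$, such that for all $\bk$
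\[
\delta C(\bk):=\sum_{\cX\subset\cY}(-1)^{|\cX|}C_{L_\cX}(\bk)\ \in\ (q-1)^{\lceil N/2\rceil}\,\Z[q^{\pm1}].
\]
\end{lemma}

\begin{proof}
Isotope $\cY$ into $S^3\setminus L$. By crossing changes and full twists of its bands, $\cY$ can be made standard in $S^3$, with untwisted leaves bounding disjoint discs whose interiors miss $\cY$. Each of these changes is realized by a Kirby move that adds to $L$ a $\pm1$--framed unknot bounding a disc disjoint from $L$. So we may assume that $\cY$ is standard.

Surgery on one graph of $\cY$ now returns $S^3$. It changes $L$ inside a ball, by inserting a cable of the Borromean string link into the three bundles of strands that pass through the leaves \cite{Ha1}. The linking matrix is unchanged, and the $N$ balls are disjoint. This defines $L_\cX$.

We use standard properties of the Kontsevich integral \cite{LM,Oh3}. For the Borromean string link it is group--like and has no term of degree one. So it equals $1$ plus a series of Jacobi diagrams that each have a trivalent vertex, and the same holds for every cable. The alternating sum of the Kontsevich integrals of the links $L_\cX^0$ therefore consists of diagrams with at least $N$ trivalent vertices. Such a diagram of degree $j$ has at most $2j-N$ legs. Its $sl_2$ weight is $h^j\prod n_i$ times a polynomial in $\bn$ of degree at most $2j-N$.

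Put $q=e^h$, and give $h$ the weight $2$ and each $n_i$ the weight $-1$. The series $[n]/n$ is $1$ plus terms of positive weight. Hence all monomials of
\[
\sum_{\cX}(-1)^{|\cX|}\frac{J_{L^0_\cX}(\bn)}{\prod_i[n_i]}=\sum_\bk\delta C(\bk)\prod_i\frac{A(n_i,k_i)}{[n_i]^2}\ \in\ \Q[\bn][[h]]
\]
have weight at least $N$. On the other hand, $A(n,k)/[n]^2$ is divisible by $h^k$, and it is a nonzero multiple of $(hn^2)^k$ plus terms of positive weight. Let $d$ be the least order in $h$ of a nonzero $\delta C(\bk)$. Different $\bk$ contribute different monomials of weight $2d$ to the right hand side, so these cannot cancel. Thus $2d\ge N$.
\end{proof}

\subsection{Proof of Theorem \ref{ft}}
Fix a linking form and an integer $n\ge0$. For $M$ with this linking form, let $a_n(M)\in\Q_p(\zeta)$ be the coefficient of $h^n$ in $\tau_M^\zeta$. For all other manifolds put $a_n(M)=0$. By Lemma \ref{diag} we can use presentations in which $W$ and the framings other than $\pm1$ are fixed, and $p\nmid d_W$.

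Take $\cY$ as in Lemma \ref{Ylemma}. By \eqref{Z},
\[
\sum_\cX(-1)^{|\cX|}\tau^\zeta_{M_\cX}=\sum_\bk\Big(\frac{\Gamma_L(\zeta)}{Z_W^\zeta}\prod_{f_i\ne\pm1}R^\zeta_{f_i,k_i}\Big)\cdot\Big(\delta C(\bk)\prod_{f_i=\pm1}R^\zeta_{f_i,k_i}\Big).
\]
Modulo $h^{n+1}$, only those $\bk$ contribute for which $|\bk|$ is below a bound depending on $n$ and $\zeta$. For these $\bk$ the first factor belongs to a finite set of series that does not depend on $M$ or $\cY$. By Lemmas \ref{Ylemma} and \ref{split}(c), with $\eta=1$, the second factor lies in $E_\zeta(\fm^{\lceil N/2\rceil})$.

By the ultrametric inequality, $\sum_\cX(-1)^{|\cX|}a_n(M_\cX)$ tends to zero $p$--adically as $N\to\infty$, uniformly in $M$ and $\cY$. So for every $j$, the reduction of $a_n$ modulo $p^j\Z_p[\zeta]$ is a finite type invariant. These reductions determine $a_n$.
\qed

\section{Manifolds with the same LMO invariant}\label{exLMO}
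This section proves Theorem \ref{examples}(a).

\subsection{Primes $p\ge5$}
By (L1), $V(p,1)$ and $V(p,2)$ have the same LMO invariant. If $p\mid r$, then \eqref{lens2} gives $\tau_{V(p,1)}(\xi)\ne0=\tau_{V(p,2)}(\xi)$.

\subsection{The prime $3$}
Let $X$ and $X'$ be the Seifert manifolds of (L2) for which the fractions $a_i/d_i$ are
\[
\Big(\frac1{12},\,-\frac2{15},\,\frac1{19}\Big)\qquad\text{and}\qquad\Big(\frac5{12},\,-\frac7{15},\,\frac1{19}\Big).
\]
Both triples add up to $1/380$, and
\[
s(1,12)+s(-2,15)=\frac{55}{72}-\frac7{18}=-\frac1{72}+\frac7{18}=s(5,12)+s(-7,15).
\]
So $X$ and $X'$ have the same LMO invariant. Their homology has generators $x_0,\dots,x_3$ and relations $x_1+x_2+x_3=0$, $d_ix_i+a_ix_0=0$. It has order $12\cdot15\cdot19/380=9$ and rank one modulo $3$, so it is $\Z/9$.

\begin{lemma}\label{fifteen}
If $r=15$, then $\tau_X(\xi)\ne\tau_{X'}(\xi)$.
\end{lemma}

\begin{proof}
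Summing last over the color $n$ of the central unknot, we find that the invariant of either manifold has absolute value
\[
\frac1{|F_{U^{+1}}(\xi)|}\;\Big|\sum_n\frac1{[n]}\prod_{i=1}^3\tau_{d_i,a_i}(n)\Big|,
\]
where $n$ is odd, $0<n<30$ and $n\neq15$. By \eqref{lens2}, the factor with $d_2=15$ vanishes unless $n\in\{7,23\}$ for $X$, and unless $n\in\{13,17\}$ for $X'$. The terms $n$ and $30-n$ are equal. Since $19^{-1}\equiv4\pmod{15}$, the absolute value of the $n$th term is $|1-\xi^{4n}|/|1-\xi^n|$ times a positive constant common to $X$ and $X'$. Hence
\[
\frac{|\tau_X(\xi)|}{|\tau_{X'}(\xi)|}=\frac{|1-\xi^2|^2}{|1-\xi^7|^2}\ne1.\qedhere
\]
\end{proof}

Suppose now that $\tau^\xi_X=\tau^\xi_{X'}$ for some $\xi$ with $3\mid r$. Let $\zeta\ne1$ be the $3$--primary component of $\xi$, and let $\eta$ have order $5$. Theorem \ref{step}(a), applied to primes other than $3$, gives $\tau_X^{\zeta}=\tau_{X'}^{\zeta}$ and then $\tau_X^{\eta\zeta}=\tau_{X'}^{\eta\zeta}$. By Lemma \ref{fifteen}, $\zeta$ has order at least $9$. The Ohtsuki series of $X$ and $X'$ agree, so Theorem \ref{step}(a),(c) also give $\tau_X^\eta=\tau^\eta_{X'}$ and $\ve_3(X)=\ve_3(X')$.

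Apply Proposition \ref{blocks}(b), with $p^l=9$, to $M=X$ or $X'$. In the notation of Section \ref{proofstep},
\[
F_0=B_0+u^{-1/g}B_3+u^{-4/g}B_6 .
\]
Let $\omega$ have order $3$. Formula \eqref{blockformula} and (G2) give
\[
(1-q)\tau_M^{\eta\zeta}=\Gamma(\zeta)E_\zeta(B_0),\qquad
(1-q)\tau_M^{\eta\omega}=\Gamma(\omega)\big(E_\omega(B_0)+\omega^{\ve_3(M)}E_\omega(F_0-B_0)\big).
\]
The manifolds $X$ and $X'$ have the same $F_0$, and by the first equation they have the same $B_0$. By the second, $\tau_X^{\eta\omega}=\tau_{X'}^{\eta\omega}$. This contradicts Lemma \ref{fifteen} and completes the proof of Theorem \ref{examples}(a).
\qed

\subsection{Other Lie algebras}

\begin{proposition}\label{modular}
Suppose a modular category over $\mathbb C$ has a simple object of irrational dimension. Then its Reshetikhin--Turaev invariant separates $V(n,1)$ from $V(n,a)$ for some $n$ and $a$. In particular, for every simple Lie algebra, the LMO invariant and the homology do not determine the WRT invariants of rational homology 3--spheres.
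\end{proposition}

\begin{proof}
By \cite[Theorem II]{DLN}, the normalized representation $\rho$ of $SL_2(\Z)$ attached to the category factors through some $SL_2(\Z/n)$ and is defined over the $n$th cyclotomic field. Moreover, $\rho(\operatorname{diag}(a,a^{-1}))$ is the signed permutation matrix by which the Galois automorphism $\sigma_a$ permutes the rows of the $S$--matrix.

The invariant of $L(n,\pm a)$ is a nonzero multiple of the diagonal entry of this matrix at the unit object. This entry is nonzero for $a=1$. It is zero if $\sigma_a$ moves some dimension, because the dimensions are ratios of entries in the row of the unit object.

For a simple Lie algebra $\mathfrak g$, the quantum dimension of the adjoint representation is an algebraic integer less than $\dim\mathfrak g$, and it tends to $\dim\mathfrak g$ as the level grows. So it is irrational at all large levels.
\end{proof}

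\section{Manifolds with the same finite type invariants}\label{exFT}
We prove Theorem \ref{examples}(b). The claim about WRT invariants follows from \eqref{lens2}, since $a\not\equiv\pm1\pmod n$. For the $Y_k$--equivalence we compare two periodic surface maps modulo a lower central series. Hempel \cite{He} used periodic maps in a related way to study finite quotients of 3--manifold groups.

\subsection{Two rotations}
Let $\Sigma$ be a sphere with $n$ holes, whose boundary circles are parametrized and indexed by $\Z/n$. Let $\Mod(\Sigma)$ be the group of isotopy classes of orientation preserving diffeomorphisms that permute these circles and respect the parametrizations. Let $P$ be the subgroup inducing the trivial permutation.

For a unit $c$ modulo $n$, take the rotation of the round sphere through $2\pi c/n$ and remove the orbit of a small disc. This defines an element $\phi_c\in\Mod(\Sigma)$ of order $n$ inducing the permutation $i\mapsto i+1$.

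For $\phi\in P\phi_1$, the mapping torus of $\phi$ has one boundary torus. Let $M(\phi)$ be its Dehn filling along the closed orbit of a boundary point. This manifold depends only on the conjugacy class of $\phi$. The mapping torus of $\phi_c$ is Seifert fibered over a disc, with two exceptional fibers of multiplicity $n$ and rotation numbers $\pm c$. It is filled along a regular fiber, so
\[
M(\phi_c)=V(n,c).
\]

\begin{lemma}\label{local}
For $i=1,2$, the classes $\phi_1^{n/p_i}$ and $\phi_a^{n/p_i}$ are conjugate by an element of $P$.
\end{lemma}

\begin{proof}
We have $a\equiv\pm1\pmod{p_i}$. So each of the two maps is a rotation through $2\pi/p_i$ about one of its two poles, and they induce the same free permutation of the boundary circles. Each quotient is a sphere with two cone points and $n/p_i$ parametrized boundary circles. Choose an orientation preserving diffeomorphism of the quotients that matches the distinguished poles, the other poles, and the corresponding circles. It lifts to a diffeomorphism of $\Sigma$ that conjugates one rotation to the other.

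On each orbit of boundary circles this lift may act by a cyclic shift. Dragging the corresponding hole of the quotient once around a cone point lifts to an equivariant diffeomorphism that shifts this orbit by one step and fixes the other circles. Composing with such diffeomorphisms, we obtain a conjugating element in $P$.
\end{proof}

\subsection{End of the proof}
Let $\gamma_kP$ denote the lower central series of $P$, and fix $k\ge1$. Put $Q=P/\gamma_{k+1}P$. Let the generator of $\Z/n$ act on the group $Q$ by conjugation by $\phi_1$, and on the right $Q$--torsor $T=Q$ by $t\mapsto\phi_a\,t\,\phi_1^{-1}$. By Lemma \ref{local}, the subgroups of orders $p_1$ and $p_2$ both have fixed points in $T$. By Lemma \ref{fixed} of the Appendix, so does $\Z/n$. Hence $\phi_a$ is conjugate to $\psi\phi_1$ for some $\psi\in\gamma_{k+1}P$.

The group $P$ is the framed pure braid group on $n-1$ strands. Thus $M(\psi\phi_1)$ is obtained from $M(\phi_1)$ by replacing $\Sigma\times[0,1]$, the exterior of the trivial braid, by the exterior of a $0$--framed braid in the $(k+1)$st lower central subgroup of the pure braid group. Such a braid is obtained from the trivial string link by $C_{k+1}$--moves \cite[Section 5]{Ha1}. These are surgeries on tree claspers with $k$ nodes in the exterior, and they preserve framings. So $V(n,a)=M(\psi\phi_1)$ is $Y_k$--equivalent to $V(n,1)$.
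\qed

\appendix
\section{A fixed point lemma}
For finite groups, results of the following kind are due to Losey and Stonehewer \cite{LS}.

\begin{Alemma}\label{fixed}
Let $F=\langle x\rangle\times\langle y\rangle$, where $x$ and $y$ have coprime orders $m_1$ and $m_2$. Suppose $F$ acts on a nilpotent group $Q$ and, compatibly, on a right $Q$--torsor $T$. If $x$ and $y$ both have fixed points in $T$, then so does $F$.
\end{Alemma}

\begin{proof}
We use induction on the derived length of $Q$; the case $Q=1$ is trivial. Let $c$ be the nilpotency class of $Q$, and write $A=Q/[Q,Q]$ additively. Superscripts denote fixed point sets.

We first show that $m_1^cA^x$ lies in the image of $Q^x$. Suppose $g\in Q$ is fixed by $x$ modulo $\gamma_kQ$, where $k\ge2$. The elements $x^i(g)$ then commute modulo $\gamma_{k+1}Q$. So their product over $0\le i<m_1$ is fixed by $x$ modulo $\gamma_{k+1}Q$, and its image in $A$ is $m_1$ times that of $g$. Repeating this for $k=2,\dots,c$ proves the claim. The same argument applies to $y$.

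Choose $s\in T^x$ and $t\in T^y$. Let $\bar s,\bar t$ be their images in the $A$--torsor $T/[Q,Q]$, in which integral affine combinations make sense. Choose integers $\lambda\in m_2^c\Z$ and $\mu\in m_1^c\Z$ with $\lambda m_2+\mu m_1=1$. The point
\[
\bar z=\lambda\sum_{j=0}^{m_2-1}y^j\bar s+\mu\sum_{i=0}^{m_1-1}x^i\bar t
\]
is fixed by $F$, and
\[
\bar z-\bar s=\lambda\sum_j(y^j\bar s-\bar s)+\mu\sum_i(x^i\bar t-\bar s).
\]
The first term comes from $Q^x$, because $y^js\in T^x$. The second lies in $m_1^cA^x$, so it also comes from $Q^x$. Hence $\bar z$ lifts to a point of $T^x$, and by symmetry to a point of $T^y$. The fiber of $T$ over $\bar z$ is therefore a $[Q,Q]$--torsor satisfying the hypotheses of the lemma, and the induction applies.
\end{proof}

\end{document}
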